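\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\at}[1]{\langle #1\rangle}

\title{\scshape The leading constant in the maximal running time\\ of hypergraph bootstrap percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that for all $m>r\ge 3$, the maximal running time of $K_m^r$-bootstrap percolation on $n$ vertices is $(\pi+o(1))\binom nr$, where $\pi$ is the Tur\'an density of $K_m^r$ with one edge removed. This identifies the leading constant sought by Espuny D\'iaz, Janzer, Kronenberg and Lada, and shows that a recent upper bound of Liu, Nie, Piga and Sch\"ulke is tight for every hypergraph clique. For $m=r+1$ the constant is $1-\Theta(1/r)$, whereas the lower bound of Hartarsky and Lichev is exponentially small in $r$.
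\end{abstract}

\section{Introduction}
\subsection{Background}
In graph bootstrap percolation, which originates in the work of Bollob\'as on weak saturation \cite{Bol}, an edge becomes infected once it is the only healthy edge in some copy of a fixed graph. A basic extremal question is how long this can go on. On $n$ vertices, the answer is $n-3$ steps for $K_4$ \cites{BPRS,Mat} and of order $n^2$ for $K_m$ with $m\ge6$ \cite{BKPS}. We refer to \cite{FMS} for a survey.

For complete hypergraphs, the order of magnitude was found by Noel and Ranganathan \cite{NR} in all cases but that of the smallest clique. That case was settled by Hartarsky and Lichev \cite{HL} and, independently, by Espuny D\'iaz, Janzer, Kronenberg and Lada \cite{EJKL}. More recently, Liu, Nie, Piga and Sch\"ulke \cite{LNPS} improved the trivial upper bound by a constant factor. Here we give constructions matching their bound.

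\subsection{Model and result}
We identify an $r$-uniform hypergraph ($r$-graph) $G$ with its edge set and write $V(G)$ for its vertex set. Let $K_m^r$ be the complete $r$-graph on $m$ vertices, and let $K_m^{r-}$ be obtained from it by deleting one edge. Given an $r$-graph $F$ and an initially infected $G_0\subset K_n^r$, the \emph{$F$-bootstrap process} is defined by
\[
G_{t}=G_{t-1}\cup\{e\in K_n^r\colon F'\setminus G_{t-1}=\{e\}\text{ for some copy }F'\subset K_n^r\text{ of }F\}.
\]
Its \emph{running time} is the least $t$ with $G_t=G_{t+1}$. We write $T_{r,m}(n)$ for the maximum of the running time over all $G_0$ when $F=K_m^r$, and we set $T_r(n)=T_{r,r+1}(n)$.

By \cites{NR,HL,EJKL}, we have $T_{r,m}(n)=\Theta(n^r)$ for all $m>r\ge3$. The main theorem of \cite{HL} states that
\begin{equation}\label{eq:HL}
\frac{n^r}{2^{r+3}r^r}\le T_r(n)\le\frac{n^r\mathrm e^r}{r^r}\qquad\text{for }r\ge3\text{ and }n\ge2r^2,
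\end{equation}
which leaves a gap exponential in $r$. The following problem is raised in \cite[Section~4]{EJKL}.

\begin{question}
For $m>r\ge3$, what is the leading constant in the asymptotics of $T_{r,m}(n)$?
\end{question}

Let $\ex(n,F)$ be the largest number of edges in an $F$-free $r$-graph on $n$ vertices, and let $\pi(F)=\lim_{n\to\infty}\ex(n,F)/\binom nr$ be the \emph{Tur\'an density} of $F$. It is shown in \cite{LNPS} that $T_{r,m}(n)\le(\pi(K_m^{r-})+o(1))\binom nr$. Our main result is that equality holds.

\begin{theorem}\label{thm:main}
For all fixed $m>r\ge3$, as $n\to\infty$,
\[
T_{r,m}(n)=\big(\pi(K_m^{r-})+o(1)\big)\binom nr.
\]
\end{theorem}

Finding the numerical value of the constant is therefore equivalent to a classical open Tur\'an problem, which we do not solve. However, what is known about that problem gives sharp estimates in the setting of \eqref{eq:HL}.

\begin{corollary}\label{cor:main}
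For every $r\ge3$, the limit $c_r=\lim_{n\to\infty}T_r(n)/\binom nr$ exists and satisfies
\[
1-\frac{25}{r}\le c_r\le1-\frac2{r+1}.
\]
Moreover, $0.2857<2/7\le c_3\le0.2869$.
\end{corollary}

For comparison, the lower bound in \eqref{eq:HL} corresponds to $c_r\ge(2\mathrm e)^{-r+o(r)}$. The simplest case of our construction also yields the non-asymptotic bound
\begin{equation}\label{eq:explicit}
T_r(n)\ge\lfloor n/r\rfloor^r-1\qquad\text{for all }n\ge r\ge4.
\end{equation}
The assumption $r\ge3$ cannot be dropped from Theorem~\ref{thm:main}, since $T_{2,4}(n)=n-3$ while $\pi(K_4^{2-})=1/2$.

\subsection{Outline of the proof}
We fix a $K_m^{r-}$-free $r$-graph $P$ and blow up each of its vertices into a large class. The aim is to infect almost all edges of the blow-up one at a time, using a negligible number of additional vertices.

For $r\ge4$ (see Section~\ref{sec:main}), we run through the box of $r$-sets corresponding to an edge of $P$ along a reflected Gray code, and then connect the boxes. The Gray code follows the back-and-forth pattern of \cites{NR,HL}, but needs no auxiliary vertices. Each step exchanges two vertices $c,c'$ of one class, and the initially infected edges through $cc'$ that allow this step cause no other infection.

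For $r=3$ this is no longer true. For instance, if $m=4$, then $acc'$, $abc$ and $abc'$ infect $bcc'$. In this way $c$ and $c'$ become coupled in other boxes, and the process speeds up. For $m\ge5$ (see Section~\ref{sec:large}), we avoid the problem by exchanging two vertices in each step. For $m=4$ (see Section~\ref{sec:tetra}), we let the classes take turns. The edges through pairs $cc'$ of class $i$ are only infected in the $i$-th phase of the process, and later phases do not use this class. We do not track this process exactly, but dominate it by one in which all vertices of a finished class behave identically.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
Fix $m>r\ge3$. From now on, \emph{the process} is the $K_m^r$-bootstrap process. It is monotone: enlarging $G_0$ can only enlarge each $G_t$.

Let $G$ be an $r$-graph. Two vertices are \emph{adjacent} if they lie in a common edge. An $m$-set is a \emph{clique} if all its $r$-subsets are edges, and it is \emph{heavy} if at most one of them is not. Thus $G$ is $K_m^{r-}$-free if and only if it has no heavy set. We call $G$ \emph{stationary} if all its heavy sets are cliques. Since $\binom{m-2}{r-2}\ge2$, and $\binom{m-3}{r-3}\ge2$ for $r\ge4$, we have the following fact, which we use throughout:
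\begin{equation}\label{eq:cover}
\text{in a heavy set $X$, every pair lies in an edge contained in $X$; if $r\ge4$, so does every triple.}
\end{equation}
In particular, isolated vertices do not affect the process, so $T_{r,m}(n)$ is non-decreasing in $n$.

The lower bound in Theorem~\ref{thm:main} comes from the next statement.

\begin{proposition}\label{prop:blowup}
If $P$ is a $K_m^{r-}$-free $r$-graph with vertex set $[p]=\{1,\dots,p\}$, then
\[
\liminf_{n\to\infty}\frac{T_{r,m}(n)}{n^r}\ge\frac{|P|}{p^r}.
\]
\end{proposition}

We prove it for $r\ge4$ at the end of this section, and leave the case $r=3$ to Sections~\ref{sec:large} and~\ref{sec:tetra}.

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Proposition~\ref{prop:blowup}]
For the lower bound, take $|P|=\ex(p,K_m^{r-})$ and let $p\to\infty$.

For completeness, we include a condensed form of the proof of the upper bound from \cite{LNPS}. Consider a process with running time $T$, and let $\tau(e)$ be the step at which $e$ is infected. Choose $e_t$ with $\tau(e_t)=t$ for each $t\in[T]$, and let $X$ be a heavy set of $\{e_1,\dots,e_T\}$. All $r$-subsets of $X$ are eventually infected. The last two of them have infection times differing by at most one, and at least one of these two is some $e_t$. So $X\supset e_t\cup f$ for some $t$ and some $r$-set $f\ne e_t$ with $|\tau(f)-t|\le1$. There are at most $3\binom nr$ such pairs $(t,f)$, and each accounts for at most $n^{m-r-1}$ sets $X$. Hence $\{e_1,\dots,e_T\}$ contains $O(n^{m-1})$ copies of $K_m^{r-}$. By supersaturation \cite{ES}, for fixed $\varepsilon>0$ and large $n$, every $r$-graph on $n$ vertices with at least $(\pi(K_m^{r-})+\varepsilon)\binom nr$ edges contains $\Omega(n^m)$ copies. The bound follows.
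\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By Theorem~\ref{thm:main}, $c_r=\pi(K_{r+1}^{r-})$. The bounds on $\pi(K_4^{3-})$ are due to Frankl and F\"uredi \cite{FF} and to Falgas-Ravry and Vaughan \cite{FV}. An $r$-graph is $K_{r+1}^{r-}$-free if and only if every $(r+1)$-set contains at least two non-edges, so averaging gives $c_r\le1-2/(r+1)$.

For the lower bound, let $k=\lfloor(r-1)/2\rfloor$. By a theorem of Pikhurko \cite[Theorem~1.1]{Pik}, for every $n>k$ there is a $k$-graph $S$ on $[n]$ with at most $\frac{6.239}{k+1}\binom nk$ edges such that every $(k+1)$-set contains an edge. Permute the vertices of $S$ uniformly at random, and delete from $K_n^r$ every edge whose $k$ smallest or $k$ largest elements form an edge of $S$. The expected proportion of deleted edges is at most $2\cdot6.239/(k+1)\le25/r$. Every $(r+1)$-set $X$ has an element $x$ among its $k+1$ smallest, and another among its $k+1$ largest, such that $X\setminus\{x\}$ is deleted. So the remaining $r$-graph is $K_{r+1}^{r-}$-free.
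\end{proof}

We now turn to the constructions. The $r$-graph $P$ is fixed from here on, and implicit constants may depend on $r$, $m$ and $P$. The following notion is a variant of the civilised hypergraphs of \cite{NR} and the sequential hypergraphs of \cite{HL}, which allows several chains of infections at once.

\begin{definition}
Let $G$ be a stationary $r$-graph, and let $D\subset G$ be such that every clique of $G$ contains exactly zero or two edges of $D$. The \emph{diagram} of $(G,D)$ is the multigraph with vertex set $D$ in which $e$ and $e'$ are joined once for each clique containing both. If the diagram is a disjoint union of paths (possibly of length zero), we call $(G,D)$ a \emph{wiring} and these paths its \emph{tracks}.

A wiring $(G',D')$ is an \emph{extension} of $(G,D)$ if $V(G')\supset V(G)$ and
\begin{enumerate}[(i)]
\item $G'$ and $D'$ induce $G$ and $D$ on $V(G)$;
\item vertices of $G$ that are not adjacent in $G$ are not adjacent in $G'$;
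\item every clique of $G'$ not contained in $V(G)$ contains two edges of $D'$.
\end{enumerate}
\end{definition}

An extension of an extension is again an extension. For a wiring $(G,D)$ with a single track $(e_t)_{t=0}^T$, we write $G\at t=G\setminus\{e_{t+1},\dots,e_T\}$.

\begin{lemma}\label{lem:run}
Let $(G,D)$ be a wiring with a single track $(e_t)_{t=0}^T$. For $0\le t<T$, the only heavy set of $G\at t$ that is not a clique is the one containing $e_t$ and $e_{t+1}$. In particular, the process started from $G\at0$ infects exactly $e_t$ at step $t\in[T]$, and has running time $|D|-1$.
\end{lemma}

\begin{proof}
A heavy set of $G\at t$ is heavy in $G$, so it is a clique of $G$. A clique of $G$ contains either no edge of $D$ or exactly two consecutive ones. It therefore misses exactly one edge in $G\at t$ if and only if it contains $e_t$ and $e_{t+1}$.
\end{proof}

Tracks can be joined by a chain of cliques on new vertices, as in the dummy vertex gadget of \cite{EJKL}.

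\begin{lemma}\label{lem:link}
Let $e$ and $e'$ be ends of different tracks of a wiring $(G,D)$. There is an extension with $O(1)$ new vertices whose diagram is obtained by adding a new path from $e$ to $e'$.
\end{lemma}

\begin{proof}
We may assume that $e\cap e'=\varnothing$. Otherwise, add to $G$ and $D$ an edge $e''$ on $r$ new vertices, and join first $e$ to $e''$ and then $e''$ to $e'$.

Set $d=m-r$ and $s=3m$. Let $u_1,\dots,u_{sd+r}$ be distinct vertices such that the first $r$ form $e$, the last $r$ form $e'$, and the others are new. Define
\[
g_j=\{u_{jd+1},\dots,u_{jd+r}\}\quad(0\le j\le s),\qquad Y_j=\{u_{(j-1)d+1},\dots,u_{jd+r}\}\quad(1\le j\le s).
\]
Obtain $G'$ by adding all $r$-subsets of the $m$-sets $Y_j$, and $D'$ by adding the edges $g_j$. The old vertices of each $Y_j$ lie all in $e$ or all in $e'$, so (i) and (ii) hold. The edges of $D'$ contained in $Y_j$ are exactly $g_{j-1}$ and $g_j$.

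It remains to show that a heavy set $X$ containing a new vertex $u_i$ is one of the $Y_j$. By \eqref{eq:cover}, $X\subset\{u_h\colon|h-i|<m\}$, so $X$ avoids $e$ or $e'$. Hence every edge contained in $X$ lies in some $Y_j$. Applying \eqref{eq:cover} to the first and last vertices of $X$ shows that they lie in a common $Y_j$, and so $X=Y_j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:blowup} for $r\ge4$]
Assume that $P$ is non-empty, and let $N\ge2|P|$. The reflected Gray code $\Gamma_j$ is the following path through $[N]^j$. We take $\Gamma_1=(1,\dots,N)$, and $\Gamma_j$ traverses $\Gamma_{j-1}\times\{1\}$ forwards, then $\Gamma_{j-1}\times\{2\}$ backwards, and so on. Each step of $\Gamma_r$ changes one coordinate by one. Moreover, for all $j\in[r]$ and $\ell\in[N-1]$, there is $z=z(j,\ell)\in[N]^{j-1}$ such that the steps changing the $j$-th coordinate between $\ell$ and $\ell+1$ are exactly
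\[
\{(z,\ell,x),(z,\ell+1,x)\},\qquad x\in[N]^{r-j}.
\]
Indeed, $z$ is one of the two ends of $\Gamma_{j-1}$.

Let $V_1,\dots,V_p$ be disjoint \emph{classes} of size $N$, and call two vertices of the same class \emph{twins}. By Walecki's classical construction, $K_N$ contains $\lfloor N/2\rfloor$ edge-disjoint Hamilton paths. We may thus choose paths $Q_{E,i}$ spanning $V_i$, for $i\in E\in P$, that are pairwise edge-disjoint. Given $E=\{i_1<\dots<i_r\}\in P$, number each $V_{i_j}$ along $Q_{E,i_j}$. This identifies the transversals of $V_{i_1},\dots,V_{i_r}$ with $[N]^r$. Let $W_E$ be a set of $m-r-1$ new vertices, and for each step $\{e,e'\}$ of $\Gamma_r$ call the $m$-set $e\cup e'\cup W_E$ \emph{planned}. Let $G$ consist of all $r$-subsets of planned sets, and let $D$ consist of the above transversals, for all $E\in P$. Each planned set contains exactly two edges of $D$, namely $e$ and $e'$.

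We claim that every heavy set $X$ of $G$ is planned. First, $X$ contains twins. Suppose it does not. If $X$ meets some $W_E$, then $X\subset W_E\cup\bigcup_{i\in E}V_i$ by \eqref{eq:cover}, which gives $|X|\le m-1$. Otherwise, all edges in $X$ belong to $D$, so the classes of $X$ form a heavy set of $P$. Both are impossible.

Take twins $b,b'\in X$ in the class of largest possible index. They are adjacent, so they are the $\ell$-th and $(\ell+1)$-th vertices of a path $Q_{E,i_j}$, and $E$, $j$ and $\ell$ are uniquely determined. By \eqref{eq:cover}, each other vertex of $X$ lies in a planned set together with $b$ and $b'$. It is therefore in $W_E$, or is one of the $j-1$ vertices specified by $z(j,\ell)$, or is in one of $V_{i_{j+1}},\dots,V_{i_r}$. By the choice of $b,b'$, each of the latter classes contains at most one vertex of $X$. Hence
\[
|X|\le2+(m-r-1)+(j-1)+(r-j)=m.
\]
Equality holds, so $X$ is planned.

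Thus $(G,D)$ is a wiring with $|P|$ tracks, each a copy of $\Gamma_r$. After joining them by Lemma~\ref{lem:link}, Lemma~\ref{lem:run} gives a process on $pN+O(1)$ vertices with running time at least $|P|N^r-1$. The proposition follows since $T_{r,m}$ is non-decreasing.
\end{proof}

If $m=r+1$, $p=r$ and $P$ is a single edge, this construction uses exactly $rN$ vertices. This proves \eqref{eq:explicit}, which is trivial for $n<2r$.

\section{Large cliques---proof of Proposition~\ref{prop:blowup} for $r=3$ and $m\ge5$}\label{sec:large}
For $r=3$, our wirings will have a linear number of tracks, so Lemma~\ref{lem:link} alone would use too many vertices. We begin with a cheaper way of joining parallel tracks. It is valid for all $m\ge4$ and is used again in Section~\ref{sec:tetra}.

\begin{lemma}\label{lem:stack}
Let $r=3$, let $(G,D)$ be a wiring, and let $A$ be a set of $N$ pairwise non-adjacent vertices. Suppose that $\alpha$ and $\omega$ are distinct pairs of vertices outside $A$ such that, for every $a\in A$, there is a track with ends $\{a\}\cup\alpha$ and $\{a\}\cup\omega$. Then there is an extension with $O(N^{1/3})$ new vertices in which these $N$ tracks are joined into one and all other tracks are unchanged.
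\end{lemma}

\begin{proof}
Write $A=\{a_1,\dots,a_N\}$ and $\omega=\{u,v\}$. We show how to join $a_\ell uv$ to $a_{\ell+1}uv$ for all odd $\ell<N$. Repeating this with $\alpha$ and even $\ell$ then proves the lemma.

Take disjoint new sets $Y_1,Y_2,Y_3$ of size $\lceil N^{1/3}\rceil$ and $W$ of size $m-4$. Give the odd numbers $\ell<N$ distinct labels in $Y_1\times Y_2\times Y_3$. If $\ell$ has label $(y_1,y_2,y_3)$ and $a\in\{a_\ell,a_{\ell+1}\}$, add to $G$ all triples in the sets
\begin{equation}\label{eq:three}
W\cup\{a,u,v,y_1\},\qquad W\cup\{a,v,y_1,y_2\},\qquad W\cup\{a,y_1,y_2,y_3\},
\end{equation}
and add $avy_1$, $ay_1y_2$ and $y_1y_2y_3$ to $D$. Conditions (i) and (ii) hold because $auv\in G$.

Let $X$ be a heavy set containing a new vertex. By \eqref{eq:cover}, $X$ is contained in the union of $W$ and the four sets $A$, $Y_1$, $Y_2\cup\{u\}$ and $Y_3\cup\{v\}$. None of these four contains an adjacent pair, so $X$ consists of $W$ and one vertex from each. Its vertex $a\in A$ has a neighbour in $Y_1$, so it belongs to a labelled pair, and its only neighbours in $Y_1\cup Y_2\cup Y_3$ are the entries $y_1,y_2,y_3$ of that label. As $u$ and $y_3$ are not adjacent, $X$ is one of the sets in \eqref{eq:three}.

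Each of these sets contains exactly two edges of the enlarged $D$. So the diagram gains precisely the paths
\[
a_\ell uv,\quad a_\ell vy_1,\quad a_\ell y_1y_2,\quad y_1y_2y_3,\quad a_{\ell+1}y_1y_2,\quad a_{\ell+1}vy_1,\quad a_{\ell+1}uv,
\]
and these are disjoint because the labels are distinct.
\end{proof}

Now let $m\ge5$, and fix an integer $\kappa\ge3$, on which implicit constants in this section may also depend. For large $k$, set
\[
(q_1,q_2,q_3,q_4)=(6k+1,6k+2,6k+3,6k+5),\qquad q=q_4,\qquad\Omega=\Z_{q_1}\times\Z_{q_2}\times\Z_{q_3}\times\Z_{q_4}.
\]
The $q_h$ are pairwise coprime, so $\one=(1,1,1,1)$ generates $\Omega$. For $(i,u)\in[p]\times[\kappa]$, let $V_{i,u}$ be disjoint copies of $\Z_q^2$. We call $V_{i,u}$ the \emph{cell} in row $i$ and column $u$, and we call two vertices \emph{aligned} if their cells share a row or a column.

A \emph{block} is given by an edge $\{i<j<l\}$ of $P$ and distinct columns $t,u,v$ with $u<v$. It has five cells,
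\[
A=V_{i,t},\qquad B=V_{j,u},\qquad C=V_{l,v},\qquad B'=V_{j,v},\qquad C'=V_{l,u}.
\]
There are $S=|P|\kappa(\kappa-1)(\kappa-2)/2$ blocks. We number them $\beta=1,\dots,S$ and assume that $q>20S+10$.

Fix a block $\beta$ and put $\sigma=10\beta$. For $x\in\Omega$, represent each $x_h$ by an integer in $[0,q_h-1]$ and define the pairs $L(x)=\{b,c\}$ and $R(x)=\{b',c'\}$ by
\[
b=(x_1,x_2)\in B,\quad c=(x_3,x_4)\in C,\quad b'=(x_1+\sigma,x_4+\sigma)\in B',\quad c'=(x_3+\sigma,x_2+\sigma)\in C',
\]
with addition modulo $q$. The \emph{rectangles} of $\beta$ are the unions of two successive pairs in the sequence
\begin{equation}\label{eq:seq}
R(0),\ L(0),\ R(\one),\ L(\one),\ \dots,\ R(-\one),\ L(-\one),
\end{equation}
which lists each of the $2|\Omega|$ pairs once. So every rectangle has the form $L(x)\cup R(y)$ with $y-x\in\{0,\one\}$. Its aligned pairs are $bb'$, $bc'$, $cc'$ and $cb'$. They compare $x_h$ with $y_h$ for $h=1,2,3,4$ respectively, and we call them \emph{sides} of $\beta$.

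\begin{lemma}\label{lem:rect}
No pair is a side of two different blocks. Moreover, if $b\in B$, $c\in C$, $b'\in B'$ and $c'\in C'$ are in the cells of a block $\beta$, and at least three of the triples in $\{b,c,b',c'\}$ lie in rectangles of $\beta$, then $\{b,c,b',c'\}$ is a rectangle of $\beta$.
\end{lemma}

\begin{proof}
Consider a side of $\beta$. Compare the first coordinates of its vertices if they share a row, and the second coordinates if they share a column. Up to sign, the difference modulo $q$ is $\sigma$, $\sigma+1$ or $\sigma+1-q_h$, so it lies in $\pm[10\beta,10\beta+5]$. These sets are disjoint for different $\beta$, which proves the first claim.

For the second, each of the four vertices lies in a rectangle of $\beta$, so $\{b,c,b',c'\}=L(x)\cup R(y)$ for some $x,y\in\Omega$. Put $\delta=y-x$. If $bb'c'$ lies in a rectangle, then $\delta_1,\delta_2$ are both $0$ or both $1$. The triples $bcc'$, $cb'c'$ and $bcb'$ impose the same condition on $(\delta_2,\delta_3)$, $(\delta_3,\delta_4)$ and $(\delta_4,\delta_1)$ respectively. Any three of these conditions give $\delta\in\{0,\one\}$. Now take a rectangle $L(x')\cup R(y')$ containing one of the triples. Then $x'=x$ or $y'=y$, and $y'-x'$ agrees with $\delta$ in some coordinate and hence equals $\delta$. So this rectangle is $\{b,c,b',c'\}$.
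\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:blowup} for $r=3$ and $m\ge5$]
For each block $\beta$, take a set $W_\beta$ of $m-5$ new vertices. The \emph{planned sets} of $\beta$ are the sets $\{a\}\cup\rho\cup W_\beta$, where $a\in A$ and $\rho$ is a rectangle of $\beta$. Let $G$ consist of all triples in planned sets, and let $D$ consist of the triples $\{a\}\cup L(x)$ and $\{a\}\cup R(x)$ of all blocks. The cells of an edge of $D$ determine its block, and its rows form an edge of $P$.

The only aligned pairs in a planned set are the sides of its rectangle. This has three consequences. Two vertices of the same cell are never adjacent. The edges of $D$ are exactly the edges of $G$ that avoid all $W_\beta$ and contain no aligned pair, so each planned set contains two of them. Finally, by Lemma~\ref{lem:rect},
\begin{equation}\label{eq:own}
\text{every edge containing a side of $\beta$ lies in a planned set of $\beta$.}
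\end{equation}

We claim that every heavy set $X$ is planned. By \eqref{eq:cover}, $X$ has at most one vertex in each cell. It also contains an aligned pair. Indeed, if $X$ meets some $W_\beta$, then it lies in the union of $W_\beta$ and the five cells of $\beta$, so it meets all five. If $X$ avoids all $W_\beta$ and has no aligned pair, then its rows form a heavy set of $P$, which is impossible.

Let $x,y\in X$ be aligned. They are adjacent, so they form a side of some block $\beta$. Let $U$ be the union of $W_\beta$ and the five cells of $\beta$, and suppose that there is $z\in X\setminus U$. By \eqref{eq:own}, $xyz$ is not an edge. It is then the only non-edge in $X$, so $X\setminus\{z\}\subset U$. As $z$ has no neighbour in $W_\beta$, the set $X\setminus\{z\}$ consists of $m-1\ge4$ vertices in different cells of $\beta$. Hence it contains some $w\in B\cup C\cup B'\cup C'$ other than $x$ and $y$. By \eqref{eq:own}, the edge $xyw$ lies in a rectangle of $\beta$, so it contains a second side of $\beta$. That side forms a second non-edge with $z$, a contradiction.

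Therefore $X\subset U$, and so $X=W_\beta\cup\{a,b,c,b',c'\}$ with one vertex in each cell of $\beta$. At least three triples of $\{b,c,b',c'\}$ are edges. Any three of its triples cover all four aligned pairs, including $xy$, and can be ordered so that successive ones share an aligned pair. Applying \eqref{eq:own} repeatedly, all three lie in rectangles of $\beta$. By Lemma~\ref{lem:rect}, $X$ is planned.

So $(G,D)$ is a wiring. For each block and each $a\in A$ it has one track, obtained by adding $a$ to the terms of \eqref{eq:seq}. Apply Lemma~\ref{lem:stack} to each block and join the resulting $S$ tracks by Lemma~\ref{lem:link}. By Lemma~\ref{lem:run}, we obtain a process on $p\kappa q^2+O(q^{2/3})$ vertices with running time at least
\[
2Sq^2|\Omega|-1=(1-o(1))|P|\kappa(\kappa-1)(\kappa-2)q^6.
\]
Since $T_{3,m}$ is non-decreasing and $q$ ranges over an arithmetic progression,
\[
\liminf_{n\to\infty}\frac{T_{3,m}(n)}{n^3}\ge\frac{|P|}{p^3}\cdot\frac{\kappa(\kappa-1)(\kappa-2)}{\kappa^3}.
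\]
Letting $\kappa\to\infty$ completes the proof.
\end{proof}

\section{The tetrahedron---proof of Proposition~\ref{prop:blowup} for $r=3$ and $m=4$}\label{sec:tetra}
Let $V_1,\dots,V_p$ be disjoint sets of size $N\ge2$, each numbered from $1$ to $N$. Two vertices of $V_i$ are \emph{consecutive} if their numbers differ by one, and a vertex is \emph{even} if its number is. We write $V_{>i}=\bigcup_{j>i}V_j$, and use similar notation for other ranges and other families of sets.

Let $P_i$ be the set of edges of $P$ with smallest element $i$. Let $\Lambda_i$ be the graph on $V_{>i}$ that joins $V_j$ completely to $V_l$ whenever $\{i,j,l\}\in P_i$. It is triangle-free because $P$ has no heavy set. The next proposition describes the $i$-th phase of the process, which lies dormant until the edge $f_i$ is infected.

\begin{proposition}\label{prop:phase}
For each $i\in[p]$, there are a wiring $(G^i,D^i)$ with a single track $(e^i_t)_{t=0}^{T_i}$, where $T_i>|P_i|N^3$, a $3$-graph $H^i$ and a triple $f_i$ with the following properties.
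\begin{enumerate}[\upshape(a)]
\item\label{a} $V(G^i)$ is the disjoint union of $V_{\ge i}$, the triple $f_i'=e^i_{T_i}$, and a set $Z_i\supset f_i$ of size $O(\sqrt N)$.
\item\label{b} If two vertices outside $Z_i$ are adjacent in $G^i$, then they are consecutive in $V_i$, or one is in $V_i$ and the other in $V_{>i}$, or they form an edge of $\Lambda_i$, or both are in $f_i'$.
\item\label{c} $G^i\at0$ contains $H^i$, the triple $f_i$, and all triples $xcc'$ with $x\in V_{>i}$ and $c,c'$ consecutive in $V_i$.
\item\label{d} $H^i$ has no heavy set, $f_i\notin H^i$, and every edge of $H^i$ meets $Z_i$.
\item\label{e} The process started from $H^i\cup\{f_i\}$ eventually infects $f_i'$.
\end{enumerate}
\end{proposition}

Since $\Lambda_i$ is triangle-free, (\ref b) implies that
\begin{equation}\label{eq:outside}
\text{an edge of $G^i$ avoiding $Z_i$ is $f_i'$, or $abc$, or $xcc'$,}
\end{equation}
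where $ab\in\Lambda_i$, $x\in V_{>i}$, $c\in V_i$, and $c'$ is consecutive to $c$.

\begin{proof}[Proof of Proposition~\ref{prop:phase}]
Write $C=V_i=\{c_1,\dots,c_N\}$. Below, $c,c'$ always denote consecutive vertices of $C$. We build a graph $\Sigma$ in three stages, listing its copies of $K_4$ along the way.

\smallskip\noindent\emph{Lines.} Start with the union of $\Lambda_i$, the path $c_1\dots c_N$, the complete bipartite graph between $C$ and $V_{>i}$, and a triangle on a set $f_i'$ of three new vertices. The copies of $K_4$ are the sets
\begin{equation}\label{eq:K1}
\{a,b,c,c'\},\qquad ab\in\Lambda_i.
\end{equation}

\noindent\emph{Turns.} For each $\{i<j<l\}\in P_i$, put $A=V_j$ and $B=V_l=\{b_1,\dots,b_N\}$. Carry out the following twice: once with $c^*=c_N$ and $I$ the set of odd numbers in $[N-1]$, and once with $c^*=c_1$ and $I$ the set of even ones. Take new sets $Y,Y'$ of size $\lceil\sqrt N\rceil$ and give the elements of $I$ distinct labels in $Y\times Y'$. If $\ell\in I$ has label $(y,y')$, add the edges needed to make
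\begin{equation}\label{eq:K2}
\{a,b,c^*,y\}\quad\text{and}\quad\{a,b,y,y'\},\qquad a\in A,\ b\in\{b_\ell,b_{\ell+1}\},
\end{equation}
copies of $K_4$. All added edges meet $Y\cup Y'$. A copy of $K_4$ meeting $Y\cup Y'$ lies in the union of the four independent sets $A$, $B$, $Y$ and $Y'\cup\{c^*\}$, so it has one vertex in each. The only neighbours in $Y\cup Y'$ of its vertex in $B$ are the two entries of one label. So the copy is listed in \eqref{eq:K2}.

\smallskip\noindent\emph{Ignition.} Take new vertices $w_0,w_1,w_2$ and $s_i,\dots,s_p$, and set $f_i=\{w_0,w_1,w_2\}$. Add the edges needed to make $f_i\cup\{s_i\}$ a copy of $K_4$, and likewise, for every $j>i$, the sets
\begin{equation}\label{eq:K3}
\{s_j,w_0,w_1,w_2\},\qquad\{s_j,w_1,w_2,c\}\ \ (c\text{ even}),\qquad\{s_j,w_2,c,c'\},\qquad\{s_j,x,c,c'\}\ \ (x\in V_j).
\end{equation}
No other copy of $K_4$ appears, as we now check. The set $\Sigma_0=\{s_i,\dots,s_p\}$ is independent, and $s_i$ has no neighbours outside $f_i$. A copy containing $w_0$ lies in $f_i\cup\Sigma_0$. A copy containing $w_1$ but not $w_0$ has its other vertices among $w_2$, $\Sigma_0$ and the independent set of even vertices of $C$. A copy containing $w_2$ but neither $w_0$ nor $w_1$ has its other vertices in $\Sigma_0\cup C$. A copy containing $s_j$ and avoiding $f_i$ has its other vertices in $V_j\cup C$. In each case the copy is one of those listed.

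\smallskip
Let $G$ be the $3$-graph of triangles of $\Sigma$. By \eqref{eq:cover}, its heavy sets are the copies of $K_4$ in $\Sigma$, so it is stationary. Let $D$ consist of the triples $abc$ from \eqref{eq:K1}, the triples $aby$ and $ayy'$ from \eqref{eq:K2}, and the three triples $g=s_iw_0w_1$, $g'=s_iw_0w_2$ and $f_i'$. The cliques in \eqref{eq:K3} contain no edge of $D$, and all other cliques contain exactly two.

The components of the diagram are the path $(g,g')$, the single vertex $f_i'$, and one path for each edge of $P_i$ and each $a$ in the corresponding set $A$. This last path runs through $ab_1c_1,\dots,ab_1c_N$, turns along
\[
ab_1c_N,\quad ab_1y,\quad ayy',\quad ab_2y,\quad ab_2c_N,
\]
runs back to $ab_2c_1$, turns again, and so on. Its ends are $ab_1c_1$ and, depending on the parity of $N$, either $ab_Nc_N$ or $ab_Nc_1$. So $(G,D)$ is a wiring. Apply Lemma~\ref{lem:stack} for each edge of $P_i$, and then use Lemma~\ref{lem:link} to obtain an extension $(G^i,D^i)$ with a single track that starts with $g,g'$ and ends with $f_i'$. Then $T_i>|P_i|N^3$. Taking for $Z_i$ the set of all vertices outside $V_{\ge i}\cup f_i'$, we get (\ref a), and (\ref b) follows from condition (ii) for extensions.

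Let $\mathcal R$ consist of the triples of the five kinds
\begin{equation}\label{eq:R}
f_i,\qquad s_jw_1w_2,\qquad s_jw_2c\ \ (c\text{ even}),\qquad s_jcc',\qquad xcc'\ \ (x\in V_j),
\end{equation}
where $j>i$. It is contained in $G^i\setminus D^i$. Setting $H^i=G^i\at0\setminus\mathcal R$, we get (\ref c). For $h\in[4]$, a clique of the $h$-th kind in \eqref{eq:K3} contains one triple of the $h$-th kind in \eqref{eq:R}, one of the $(h+1)$-th kind, and two edges of $H^i$. Hence the process started from $H^i\cup\{f_i\}$ infects all of $\mathcal R$ within four steps. Lemma~\ref{lem:run} and monotonicity now give (\ref e).

Finally, we check (\ref d). The edges in \eqref{eq:outside} belong to $\mathcal R$ or to $D^i\setminus\{g\}$, so every edge of $H^i$ meets $Z_i$. A heavy set of $H^i$ would be a clique of $G^i$ with at most one edge outside $H^i$. The cliques in \eqref{eq:K3} contain two edges of $\mathcal R$, and $f_i\cup\{s_i\}$ contains $f_i$ and $g'$. Every other clique contains two edges of $D^i\setminus\{g\}$, by condition (iii) for extensions and because $g$ is an end of the track. So $H^i$ has no heavy set.
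\end{proof}

We now assemble the phases. Take the sets $Z_1,\dots,Z_p$ to be pairwise disjoint, and identify $f_i'$ with $f_{i+1}\subset Z_{i+1}$ for $i<p$. The triple $f_{p+1}=f_p'$ consists of three further vertices. The initially infected $3$-graph is
\[
G_0=\{f_1\}\cup H^1\cup\dots\cup H^p,
\]
on $pN+O(\sqrt N)$ vertices. By (\ref e), the process eventually infects $f_{p+1}$. To show that this takes long, we define an increasing sequence of $3$-graphs dominating the process.

Put $U_h=V_h\cup Z_h$, and say that its vertices have \emph{class} $h$. For $i\in[p]$, let $O_i$ consist of the following triples:
\begin{enumerate}[(O1)]
\item those with at least two vertices in the same $U_h$, for some $h<i$;
\item those that lie in $U_{<i}\cup V_{\ge i}$, meet $U_{<i}$, and whose classes form an edge of $P$;
\item the triples $dcc'$ with $d\in U_{<i}$ and $c,c'$ consecutive in $V_i$;
\item the triples $dww'$ with $d\in U_{i-1}$ and $w,w'\in f_i$.
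\end{enumerate}
In particular, $O_1=\varnothing$. For $0\le t\le T_i$, define
\[
B_{i,t}=O_i\cup G^i\at t\cup H^{i+1}\cup\dots\cup H^p.
\]
Note that $G^j$ avoids $U_{<j}$, so the edges of $B_{i,t}$ meeting $U_{<i}$ are exactly those of $O_i$.

\begin{lemma}\label{lem:barrier}
For $i<p$, we have $B_{i,T_i}\subset B_{i+1,0}$. For $i\in[p]$ and $0\le t<T_i$, one step of the process started from $B_{i,t}$ infects no edge other than $e^i_{t+1}$.
\end{lemma}

\begin{proof}
We have $O_i\subset O_{i+1}$, as the triples of types (O3) and (O4) in $O_i$ are of type (O1) in $O_{i+1}$. By (\ref c), $H^{i+1}\cup\{f_{i+1}\}\subset G^{i+1}\at0$. An edge of $G^i$ with at least two vertices in $U_i$ is of type (O1) in $O_{i+1}$. One with exactly one vertex in $U_i$ is of type (O2) or (O4) in $O_{i+1}$, by (\ref b). By \eqref{eq:outside}, the only edge of $G^i$ avoiding $U_i$ is $f_{i+1}$. This proves the first claim.

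For the second, let $X$ be a heavy set of $B_{i,t}$. We must show that it is a clique or that its missing edge is $e^i_{t+1}$. We distinguish four cases.

\smallskip\noindent\emph{Case 1: $X$ contains two vertices $d,d'\in U_h$ for some $h<i$.} Write $X=\{d,d',x,y\}$. Both $dd'x$ and $dd'y$ are edges. Exchanging $d$ and $d'$ preserves $O_i$, so $dxy$ is an edge if and only if $d'xy$ is. Hence $X$ is a clique.

\smallskip
In the remaining cases we assume that Case 1 does not apply, so $X$ contains no triple of type (O1).

\smallskip\noindent\emph{Case 2: $X$ contains some $d\in U_{<i}$ and some $w\notin U_{<i}\cup V_{\ge i}$.} By \eqref{eq:cover}, $X$ contains an edge $dww'$. It must be of type (O4), so $d\in U_{i-1}$ and $w,w'\in f_i$. There is a second edge through $d$ in $X$. It contains $w$ or $w'$, so it is of type (O4) as well. Hence $X=\{d\}\cup f_i$, which is a clique by (\ref c).

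\smallskip\noindent\emph{Case 3: $X\subset U_{<i}\cup V_{\ge i}$ and $X$ contains some $d\in U_{<i}$.} By (\ref d), $X$ contains no edge of $H^j$ for $j>i$. So, by \eqref{eq:outside}, each edge in $X$ either has classes forming an edge of $P$, or consists of two consecutive vertices of $V_i$ and a vertex of another class. As $P$ has no heavy set, two vertices of $X$ have the same class. By \eqref{eq:cover}, any two such vertices are consecutive in $V_i$. Thus $X=\{c,c',d,x\}$ with $c,c'$ consecutive in $V_i$ and $x\notin V_i$. Both $dcc'$ and $xcc'$ are edges, by (O3) and (\ref c). The triples $cdx$ and $c'dx$ can only be edges of type (O2), so either both are edges or neither is. Hence $X$ is a clique.

\smallskip\noindent\emph{Case 4: $X$ avoids $U_{<i}$.} Put $J_i=G^i\at t$ and $J_j=H^j$ for $j>i$. Every edge of $J_j$ meets $U_j$, by (\ref d) for $j>i$, and by \eqref{eq:outside} and $t<T_i$ for $j=i$. Let $j$ be minimal such that $X$ contains an edge of $J_j$, and pick $u\in X\cap U_j$. As $J_l$ avoids $U_j$ for $l>j$, all edges through $u$ in $X$ belong to $J_j$. There are at least two of them. So $X\subset V(G^j)$, and the pairs that are adjacent in $G^j$ form a connected graph on $X\setminus\{u\}$.

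Suppose that $X\setminus\{u\}\in H^l$ for some $l>j$. This triple lies in $V(G^j)\setminus U_j=V_{>j}\cup f_{j+1}$, and it meets $Z_l$ by (\ref d). Hence $l=j+1$ and the triple meets $f_{j+1}$. By (\ref b), no vertex of $f_{j+1}$ is adjacent in $G^j$ to a vertex of $V_{>j}$, so connectivity forces $X\setminus\{u\}=f_{j+1}$. This contradicts $f_{j+1}\notin H^{j+1}$.

Therefore all edges in $X$ belong to $J_j$, and $X$ is heavy in $J_j$. By (\ref d), we must have $j=i$, and Lemma~\ref{lem:run} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:blowup} for $r=3$ and $m=4$]
By (\ref c), $G_0\subset B_{1,0}$. Lemma~\ref{lem:barrier} and monotonicity then give, by induction,
\[
G_{T_1+\dots+T_{i-1}+t}\subset B_{i,t}\qquad\text{for all }i\in[p]\text{ and }0\le t\le T_i.
\]
The edge $f_{p+1}$ is eventually infected, but it does not belong to $B_{p,T_p-1}$. So the running time is at least $T_1+\dots+T_p\ge|P|N^3$. As there are $pN+O(\sqrt N)$ vertices and $T_{3,4}$ is non-decreasing, the proposition follows.
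\end{proof}

\end{document}
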